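\documentclass[pre,preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{Optimal finite-range realizations of the one-dimensional L\'evy crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L\'evy crystal reproduces the dispersion $|k|^\alpha$, $1<\alpha<2$, of space-fractional quantum mechanics at the price of an infinite hopping range. We show that its band can be approximated, over the whole Brillouin zone, with hopping between neighboring cells only. A sawtooth chain with $m$ orbitals per cell and couplings $O(m^3)$ has an isolated top band that deviates from the L\'evy band by $O(e^{-2\pi\sqrt m})$. This rate is faster than that of the best rational approximation of the fractional Laplacian, and it is optimal: every band of every chain with $m$ orbitals and range $R$ deviates by at least $e^{-2\pi\sqrt{mR}}$, up to a power of $mR$. If the band must be the lowest one, the optimal rate for $R=1$ drops to $e^{-\pi\sqrt{2\alpha m}}$, and reaching it requires root-exponentially large couplings.
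\end{abstract}

\maketitle

\section{Introduction}

In Laskin's space-fractional quantum mechanics (SFQM) the kinetic energy is proportional to $|p|^\alpha$, where $\alpha$ is the index of the underlying L\'evy flights \cite{laskin}. In optics such a dispersion can be imprinted directly in Fourier space \cite{longhi,liu}. In a solid it has to come from hopping between sites. Stickler \cite{stickler} proposed a tight-binding chain for this purpose, the L\'evy crystal, and determined its dispersion relation and density of states (DOS). Its hopping amplitudes decay only as $|n|^{-1-\alpha}$, and he showed that any truncation makes the band parabolic at $k=0$. The aim of the present paper is to find out how closely a strictly local lattice can reproduce this crystal, and to construct a lattice that attains the optimal rate.

We first recall the model. We fix $1<\alpha<2$ and abbreviate
\be
b=1-\frac\alpha2,\qquad \gamma=\frac2\alpha-1\in(0,1),\qquad x=2-2\cos k .
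\ee
With lattice constant $1$ and $t_0=-1$, the hoppings of Ref.~\cite{stickler} are
$t(n)=-\frac12\big[(-1)^{|n|+1}\binom{\alpha}{|n|+1}+\delta_{|n|,1}\big]$. The dispersion found there, measured from the band bottom, can be written as
\be\label{f}
f(k)=\Big(2\sin\frac{|k|}2\Big)^{\alpha}\cos\big[b(\pi-|k|)\big],\qquad |k|\le\pi .
\ee
In particular $f(k)=\cos(\pi b)|k|^\alpha+O(|k|^{\alpha+1})$.

Several ways to imitate such a band are known. One may keep one orbital per cell and tune distant hoppings \cite{kazemi,panganiban}. The band is then a trigonometric polynomial, and for range $R$ its error is at best of order $R^{-\alpha}$ \cite{bernstein}. Rational functions do much better, as Newman discovered \cite{newman}. By Stahl's theorem \cite{stahl}, the best rational approximation of degree $n$ to $x^{\alpha/2}$ has an error of exact order
\be\label{stahl}
e^{-\pi\sqrt{2\alpha n}} .
\ee
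This is the benchmark for replacing a fractional Laplacian by $n$ local operators \cite{harizanov,carrillo}. Sums of exponentials serve a similar purpose for fractional spin chains \cite{lewis}. It is also known that side branches produce memory, so that a quantum comb is described by a fractional time derivative \cite{iomin}. Our construction uses this last idea.

A Bloch band, however, is an eigenvalue of a matrix with many free entries, and Stahl's theorem does not limit its accuracy. Eigenvalues of Hermitian matrix families are known to be universal approximators \cite{cook,shtoff}, but we know of no sharp rate for a power singularity.

To state our results, we define a chain with $m$ orbitals per cell and range $R\ge1$ by a Bloch Hamiltonian
\be\label{H}
H(k)=\sum_{|n|\le R}T_ne^{ikn},\qquad T_{-n}=T_n^\dagger ,
\ee
with otherwise arbitrary complex $m\times m$ matrices $T_n$. Its bands are $\lambda_1(k)\le\dots\le\lambda_m(k)$, and $\|\lambda_j-f\|=\max_k|\lambda_j(k)-f(k)|$. Throughout, $c$ and $C$ are positive constants that depend only on $\alpha$ and may change from line to line. We put $M=mR$ and $p=2\alpha+\alpha/(2-\alpha)$, and prove the following.

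\emph{(A) Realization.} For every $m$ there is a chain with $R=1$ and $\|T_n\|\le Cm^3$ whose top band obeys
\be\label{A}
0\le f(k)-\lambda_m(k)\le C\,e^{-2\pi\sqrt m}\qquad\text{for all }k .
\ee
This band is nonnegative, and all other bands are strictly negative.

\emph{(B) Optimality.} Every band of every chain (\ref{H}) obeys
\be\label{B}
\|\lambda_j-f\|\ge c\,M^{-p}\,e^{-2\pi\sqrt{M}} .
\ee

\emph{(C) Lowest band.} The infimum over all chains with given $m$ and $R$ obeys
\be\label{C}
c\,M^{-p}\,e^{-\pi\sqrt{2\alpha mR}}\le\inf\|\lambda_1-f\|\le C\,e^{-\pi\sqrt{2\alpha(m-1)R}} .
\ee
Moreover, $\|\lambda_1-f\|\le\eps\le c$ requires $\sum_nn^2\|T_n\|\ge c\,\eps^{-\gamma}$.

Since $2\pi>\pi\sqrt{2\alpha}$, the rate (\ref{A}) is faster than the rate (\ref{stahl}) for every $\alpha<2$.

In Sec.~\ref{sec:crys} we derive the form of the local lattice from the inverse of the dispersion (\ref{f}). In Sec.~\ref{sec:disp} we fix its parameters, estimate its dispersion and DOS, and treat the lowest band. The lower bounds in Eqs.~(\ref{B}) and (\ref{C}) are proved in Sec.~\ref{sec:lim}, and Sec.~\ref{sec:conc} concludes.

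\section{The Finite-Range L\'evy Crystal}\label{sec:crys}

Our starting point is that the long-range hopping can be traded exactly for a nearest-neighbor hopping that depends on the energy. We show that
\be\label{S}
f(k)=x\,S\big(f(k)\big)\quad(k\neq0),\qquad
S(E)=\frac12+\int_{[0,\infty)}\frac{d\sigma(\Delta)}{E+\Delta},
\ee
where $\sigma$ is a \emph{positive} measure with $\int d\sigma/(1+\Delta)<\infty$. Positivity is what will make the lattice Hermitian.

In a first step we invert the dispersion in the complex plane. For $0<k<\pi$ let $q=\pi-k$. Then $x=(2\cos\frac q2)^2$ and $f=e^{\Lambda(q)}$, with
\be
\Lambda(q)=\alpha\ln\Big(2\cos\frac q2\Big)+\ln\cos bq .
\ee
Continue $\Lambda$ to the half plane $\IM q<0$. There $\Lambda'=-\frac\alpha2\tan\frac q2-b\tan bq$ has positive imaginary part. Integration along segments shows that $\Lambda$ is injective.

Consider the quadrant $\mathcal Q$ of points $q=q_1-iq_2$ with $q_1,q_2>0$. For $a>0$,
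\[
\cos aq=\cos aq_1\cosh aq_2+i\sin aq_1\sinh aq_2 .
\]
Hence the continuous argument of $\cos aq$ is positive and lies in the same interval $[l\pi/2,(l+1)\pi/2]$, $l\in\mathbb Z$, as $aq_1$. It does not exceed $aq_1$ if $aq_1\le\pi/2$. We write $\phi_1=\arg\cos\frac q2$ and $\phi_2=\arg\cos bq$, so that $\IM\Lambda=\alpha\phi_1+\phi_2$.

On the boundary of $\mathcal Q$, we have $\IM\Lambda=0$ on the imaginary axis and on $[0,\pi)$, and $\IM\Lambda\ge\alpha\pi$ for real $q>\pi$. The exceptions are the zeros of the two cosines and $q=\infty$, where $|\Lambda|\to\infty$. Thus the strip $0<\IM\Lambda<\alpha\pi$ contains no boundary point of $\Lambda(\mathcal Q)$. It meets $\Lambda(\mathcal Q)$, so it is contained in it. Consequently
\[
q(E)=\Lambda^{-1}(\ln E),\qquad S(E)=\frac{E}{[2\cos\frac12 q(E)]^2}
\]
are analytic for $\IM E>0$. The boundary values of $S$ satisfy $f=xS(f)$. Near any real $E\ne0$, the point $q(E)$ stays bounded and away from the zeros of the cosines, so $|S|$ is bounded above and below.

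Next we determine the sign of $\IM S$. Since $\alpha\phi_1+\phi_2=\arg E\in(0,\pi)$, the harmonic function $\arg S=\phi_2-2b\phi_1$ is bounded and exceeds $-2b\pi/\alpha>-\pi$.
\begin{itemize}
\item As $E$ approaches the positive axis, $\phi_1,\phi_2\to0$ and $\arg S\to0$.
\item As $E$ approaches the negative axis, $\alpha\phi_1+\phi_2\to\pi$. If $\phi_1<\pi/2$, then $q_1\le\pi$ and $\phi_2\le b\pi$. Hence $\liminf\phi_1\ge(\pi-b\pi)/\alpha=\pi/2$, and $\arg S=\arg E-2\phi_1$ has upper limit at most $0$.
\end{itemize}
The maximum principle gives $-\pi<\arg S\le0$. By Schwarz reflection, $S$ is analytic on $\mathbb C\setminus(-\infty,0]$ and positive on $(0,\infty)$, with $\IM S\le0$ for $\IM E>0$. Every function with these three properties is a nonnegative constant plus an integral of the form in Eq.~(\ref{S}) (Ref.~\cite{ssv}, Chap.~7).

To find the constant, put $y=e^{-iq}$ and $y^{2-\alpha}=e^{-2ibq}$. Then
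\[
E=\frac{(1+y)^\alpha(1+y^{2-\alpha})}{2y},\qquad S=\tfrac12(1+y)^{\alpha-2}(1+y^{2-\alpha}).
\]
As $\phi_1<\pi$ implies $q_1\le2\pi$, the limit $|E|\to\infty$ forces $y\to0$. Uniformly in $\arg E\in(0,\pi)$ we obtain
\[
S(E)=\tfrac12+\tfrac12(2E)^{\alpha-2}[1+o(1)] .
\]
This proves Eq.~(\ref{S}). By Stieltjes inversion it also shows that $\sigma$ has a density with
\be\label{tail}
c\,\Delta^{\alpha-2}\le\sigma'(\Delta)\le C\,\Delta^{\alpha-2}\qquad(\Delta\ge\Delta_0)
\ee
for some $\Delta_0=\Delta_0(\alpha)\ge1$.

We now replace $\sigma$ by $n=m-1$ point masses,
\be\label{Sn}
S_n(E)=\frac12+\sum_{i=1}^n\frac{w_i}{E+\Delta_i},\qquad w_i\ge0,\quad\Delta_i>0 ,
\ee
and assign one orbital to each of them. Cell $l$ contains a backbone orbital $\ket{l,0}$ and $n$ bond orbitals $\ket{l,i}$. With $\ket{d_l}=\ket{l,0}-\ket{l+1,0}$ we define the sawtooth chain
\be\label{saw}
H=\sum_l\Big\{\tfrac12\ket{d_l}\bra{d_l}+\sum_{i=1}^n\Big[\sqrt{w_i}\,\big(\ket{l,i}\bra{d_l}+\ket{d_l}\bra{l,i}\big)-\Delta_i\ket{l,i}\bra{l,i}\Big]\Big\}.
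\ee
It has range $R=1$. Its Bloch matrix has the entries $H_{00}=x/2$, $H_{i0}=\overline{H_{0i}}=\sqrt{w_i}(1-e^{ik})$ and $H_{ii}=-\Delta_i$. By Cauchy interlacing, $n$ of its bands lie at or below $-\min_i\Delta_i<0$. Eliminating the bond orbitals shows that the top band is the unique root $\lambda_m\ge0$ of
\be\label{band}
\lambda_m=x\,S_n(\lambda_m).
\ee

\section{Dispersion Relation and Density of States}\label{sec:disp}

It remains to choose $w_i$ and $\Delta_i$. For nodes $y_1,\dots,y_n>0$ let
\[
B(E)=\prod_{l=1}^n\frac{\sqrt{y_l}-\sqrt E}{\sqrt{y_l}+\sqrt E},\qquad
\mathcal V=\Big\{\frac{P(\Delta)}{\prod_l(\Delta+y_l)}:\ P\text{ real},\ \deg P<n\Big\}.
\]
Choose a basis $e_i$ of $\mathcal V$ with $\int e_ie_j\,d\sigma=\delta_{ij}$ and $\int\Delta\,e_ie_j\,d\sigma=\Delta_i\delta_{ij}$, and put $w_i=(\int e_i\,d\sigma)^2$. Then
\be\label{pade}
0\le S(E)-S_n(E)\le4B(E)^2S(E)\qquad(E>0).
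\ee
This is a known bound for multipoint Pad\'e approximants (Ref.~\cite{bbl}, Theorem 2.1), and it holds for any function of the form (\ref{S}) whose measure has infinite support.

For completeness we recall the argument. The maximum of $\int[2v-(E+\Delta)v^2]\,d\sigma$ over $v\in\mathcal V$ is $\sum_iw_i/(E+\Delta_i)$. Therefore
\[
S(E)-S_n(E)=\min_{v\in\mathcal V}\int\frac{[1-(E+\Delta)v(\Delta)]^2}{E+\Delta}\,d\sigma(\Delta).
\]
The function $\varrho(\Delta)=\frac12[B(-\Delta)+1/B(-\Delta)]$ is a polynomial of degree $n$ divided by $\prod_l(\Delta+y_l)$. It obeys $|\varrho|\le1$ for $\Delta\ge0$, and $|\varrho(-E)|\ge1/(2|B(E)|)$. Choosing $1-(E+\Delta)v=\varrho(\Delta)/\varrho(-E)$ gives Eq.~(\ref{pade}) for $E\ne y_l$, and continuity gives the rest.

The nodes are supplied by a theorem of Ganelius \cite{ganelius,tanaka}: for each $\beta>0$ and each $n$ there are explicit points $a_1,\dots,a_n\in(0,1]$ with
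\be\label{gan}
\max_{0\le s\le1}s^\beta\prod_{l=1}^n\Big|\frac{s-a_l}{s+a_l}\Big|\le C_\beta\,e^{-\pi\sqrt{\beta n}} .
\ee
We take $\beta=1$ and $y_l=2^\alpha a_l^2$. Then $E\,B(E)^2\le Ce^{-2\pi\sqrt n}$ on $[0,2^\alpha]$, which contains the L\'evy band.

Now compare Eqs.~(\ref{S}) and (\ref{band}). At $k=0$ both bands vanish. For $k\neq0$, we have $\lambda_m\le f$ because $S_n\le S$ and both functions decrease. Hence $\lambda_m=xS_n(\lambda_m)\ge xS_n(f)$, and
\be\label{err}
0\le f-\lambda_m\le x\,[S(f)-S_n(f)]\le4f\,B(f)^2\le Ce^{-2\pi\sqrt n}.
\ee
As $\sqrt m-\sqrt n\le1$, this is Eq.~(\ref{A}).

We next bound the couplings. Let $v\in\mathcal V$, $D=n\Delta_0$ and $\tau=1/\Delta$. Then $v=\tau\tilde P(\tau)/\prod_l(1+y_l\tau)$ with $\deg\tilde P<n$. For $\Delta\ge D$ the denominator lies between $1$ and $e^4$. By Eq.~(\ref{tail}),
\[
\frac{\int_D^\infty\Delta v^2\,d\sigma}{\int_D^\infty v^2\,d\sigma}
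\le C\,\frac{\int_0^{1/D}\tilde P^2\,\tau^{1-\alpha}\,d\tau}{\int_0^{1/D}\tau\tilde P^2\,\tau^{1-\alpha}\,d\tau}\le\frac C{\tau_1}.
\]
Here $\tau_1$ is the smallest zero of the Jacobi polynomial of degree $n$ for the weight $\tau^{1-\alpha}$ on $[0,1/D]$, and the last step is Gauss quadrature. One has $\tau_1\ge c/(n^2D)$ (Ref.~\cite{szego}, Sec.~8.1). The region $\Delta<D$ contributes at most $D\int v^2d\sigma$ to $\int\Delta v^2d\sigma$. Thus $\Delta_i\le Cn^3$ and $\sum_iw_i\le(1+\max_i\Delta_i)S(1)\le Cn^3$. This completes the proof of (A).

Let us discuss what this implies. Denote the right-hand side of Eq.~(\ref{A}) by $\eps$. The top band is separated from the others by a gap. In its Wannier basis, the chain (\ref{saw}) therefore becomes a one-band Hamiltonian that differs from the L\'evy crystal by at most $\eps$ in operator norm. The two propagators at time $t$ differ by at most $\eps|t|$, with $\hbar=1$. The integrated DOS $N_m$ of this band and the integrated DOS $N$ of the L\'evy crystal obey
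\be
N(E)\le N_m(E)\le N(E+\eps)\qquad\text{for all }E .
\ee

The nonanalytic band edge itself can be obtained with bounded local couplings. Replace the point masses in Eq.~(\ref{Sn}) by the restriction of $\sigma$ to $[0,1]$. In the basis of orthonormal polynomials of this measure, the bond orbitals form a semi-infinite side chain with bounded nearest-neighbor hopping, as in the usual chain mapping of a bath \cite{chin}. The function $S$ is lowered by at most $\int_1^\infty d\sigma/\Delta$. The first two inequalities in Eq.~(\ref{err}) then give a top band $\cos(\pi b)|k|^\alpha+O(k^2)$.

We turn to the lowest band, for which rational approximation of $f$ itself is appropriate. For $l\ge1$ the beta integral gives
\[
(-1)^{l+1}\binom{\alpha}{l+1}=\frac{|\sin\pi\alpha|}{\pi}\int_0^1z^{l-\alpha}(1-z)^\alpha\,dz .
\]
Inserting this in $f=2\sum_{l\ge1}|t(l)|(1-\cos lk)$ and summing the geometric series, we obtain
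\be
\frac fx=\frac12+\frac{|\sin\pi\alpha|}{2\pi}\int_0^1\frac{z^{-\alpha}(1-z)^{\alpha-1}(1+z)}{x+(1-z)^2/z}\,dz .
\ee
This again has the form (\ref{S}), now in the variable $x$. We apply Eqs.~(\ref{pade}) and (\ref{gan}) with $\beta=\alpha/2$ and $y_l=4a_l^2$. Since $f\le x^{\alpha/2}$, we find $w_i\ge0$ and $\Delta_i>0$ such that
\[
f_n=\frac x2+\sum_{i=1}^n\Big(w_i-\frac{w_i\Delta_i}{x+\Delta_i}\Big)\ge0,\qquad 0\le f-f_n\le Ce^{-\pi\sqrt{2\alpha n}} .
\]

Take $n=(m-1)R$ and divide the fractions $w_i\Delta_i/(x+\Delta_i)$ into $m-1$ groups of $R$. By the Fej\'er--Riesz theorem, group $g$ sums to $|P_g(k)|^2/D_g(k)$, with trigonometric polynomials $P_g$ and $D_g>0$ of degree at most $R$. Define a chain by the nonzero entries
\[
H_{00}=\frac x2+\sum_iw_i,\qquad H_{g0}=\overline{H_{0g}}=KP_g,\qquad H_{gg}=K^2D_g .
\]
Its Schur complement is $f_n\ge0$, so $0\le\lambda_1\le H_{00}$. For large $K$ the lowest band solves $\lambda_1=H_{00}-\sum_g|P_g|^2/(D_g-\lambda_1/K^2)$. It therefore tends to $f_n$ uniformly as $K\to\infty$. This proves the upper bound in Eq.~(\ref{C}).

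Large couplings cannot be avoided here, because the curvature of $f$ diverges at $k=0$. For any chain, using the ground state of $H(0)$ as a trial state at $\pm k$ gives
\[
\lambda_1(k)+\lambda_1(-k)-2\lambda_1(0)\le Jk^2,\qquad J=\sum_nn^2\|T_n\| .
\]
If $\|\lambda_1-f\|\le\eps$, then $2f(k)-4\eps\le Jk^2$. Choosing $k=C\eps^{1/\alpha}$ with $f(k)\ge4\eps$ yields $J\ge c\,\eps^{-\gamma}$, as claimed in (C).

\section{Limits of Accuracy}\label{sec:lim}

We now prove the lower bounds in three steps. The first extends Newman's logarithmic integral \cite{newman} to determinants. It bounds a sum over all eigenvalues, in which negative eigenvalues enter with the wrong sign. The second step cancels their contribution exactly. The third reduces the L\'evy band to a power law.

For real $t$ and $0\le\varphi\le2\pi$, let $\ell_\varphi(t)=\ln|(t-e^{i\varphi})/(t-1)|$. The series $\ell_\varphi(e^\tau)=\sum_{l\ge1}(1-\cos l\varphi)e^{-l|\tau|}/l$ gives the Mellin transform
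\be\label{mellin}
\int_0^\infty\ell_\varphi(t)\,t^{i\xi}\,\frac{dt}t=\frac{2\pi\sinh(\varphi\xi/2)\sinh[(\pi-\varphi/2)\xi]}{\xi\sinh\pi\xi}\qquad(\xi\in\mathbb R).
\ee
At $\xi=0$ it equals $\varphi(2\pi-\varphi)/2$.

\emph{Step 1: an inequality for matrix polynomials.}
Let $Q(u)=\sum_{l=0}^{2R}Q_lu^l$ have Hermitian $m\times m$ coefficients, with $Q_0$ and $Q_{2R}$ invertible. Put
\[
d=n_-(Q_{2R})-n_-(Q_0),
\]
where $n_-$ counts negative eigenvalues. Let $g$ be analytic on the slit plane $\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$, continuous up to the slit from above, and $O(|u|^\alpha)$. We write $g(-\rho)$ for the value on the upper lip and assume $\IM g(-\rho)<0$ for all $\rho>0$. We claim that
\be\label{jensen}
\int_{\mathbb R}\ln\left|\frac{\det[Q(u)-g(-|u|)]}{\det[Q(u)-g(|u|)]}\right|\frac{du}{|u|}\le2\pi^2(M-d).
\ee

Let $F(u)=\det[Q(u)-g(u)]$. Uniformly in $\arg u$, we have $F=\det Q_0\,[1+O(|u|)]$ near $0$ and $F=u^{2M}\det Q_{2R}\,[1+O(|u|^{\alpha-2})]$ near $\infty$. On the upper lip, $F$ is the product of the numbers $\mu_i(-\rho)-g(-\rho)$, where the $\mu_i$ are the real eigenvalues of $Q$. Each factor stays in the open upper half plane. At either end its argument tends to $0$ or $\pi$, according to the sign of the corresponding eigenvalue of $Q_0$ or $Q_{2R}$. Hence $\arg F$ changes by $\pi d$ from $0$ to $-\infty$.

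By the argument principle on a keyhole contour, $F$ has exactly $2M-d$ zeros $z_l$ in the slit plane. They are symmetric under conjugation. The function
\[
G(u)=\frac{F(u)}{F(0)\,(1+\sqrt u)^{2d}\prod_l(1-u/z_l)}
\]
has no zeros, is positive on $(0,\infty)$, and has positive limits at $0$ and $\infty$. Apply Cauchy's theorem to $\ln G(u)/u$ on upper half annuli. In the limit the two arcs contribute only imaginary terms, so
\[
\int_0^\infty\ln\Big|\frac{G(-\rho)}{G(\rho)}\Big|\frac{d\rho}\rho=0 .
\]
By Eq.~(\ref{mellin}) at $\xi=0$,
\[
\int_0^\infty\ln\Big|\frac{z_l+\rho}{z_l-\rho}\Big|\frac{d\rho}\rho=\frac{\pi^2}2-\pi|\arg z_l|\le\frac{\pi^2}2,
\qquad
\int_0^\infty\ln\Big|\frac{1+i\sqrt\rho}{1+\sqrt\rho}\Big|\frac{d\rho}\rho=-\frac{\pi^2}4 .
\]
Therefore
\[
\int_0^\infty\ln\Big|\frac{F(-\rho)}{F(\rho)}\Big|\frac{d\rho}\rho\le(2M-d)\frac{\pi^2}2-d\,\frac{\pi^2}2=\pi^2(M-d).
\]
Adding the same inequality for $Q(-u)$, which has the same $d$, proves Eq.~(\ref{jensen}).

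\emph{Step 2: cancellation of the negative eigenvalues.}
Let $t_i(u)=\mu_i(u)/|u|^\alpha$ and $\ell=\ell_{2\pi b}$, and note that $e^{i\pi\alpha}=e^{-2\pi ib}$. For $g=u^\alpha$ the integrand of Eq.~(\ref{jensen}) is $\sum_i\ell(t_i)$. The function $\ell(t)$ diverges at $t=1$ and is positive for $t>0$, but it is negative for $t<0$.

To compensate, we apply Eq.~(\ref{jensen}) to $-Q$ and $g=\zeta u^\alpha$ with $\zeta>0$. This reverses the sign of $d$:
\be\label{neg}
\int_{\mathbb R}\sum_i\ell(-t_i/\zeta)\,\frac{du}{|u|}\le2\pi^2(M+d).
\ee
We integrate over $\zeta$ with the positive measure
\be\label{nu}
d\nu=\frac{\sin\pi\gamma}{\pi\alpha}\,\frac{d\zeta/\zeta}{\cosh(\frac2\alpha\ln\zeta)+\cos\pi\gamma},
\qquad
\int\zeta^{i\xi}\,d\nu=\frac{\sinh\pi b\xi}{\sinh(\pi\alpha\xi/2)},
\ee
whose total mass is $\gamma$. With $Y(t)=\int\ell(-t/\zeta)\,d\nu(\zeta)$ we get
\be\label{Y}
\int_{\mathbb R}\sum_iY(t_i)\,\frac{du}{|u|}\le2\pi^2\gamma\,(M+d).
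\ee
The integrations may be interchanged for the following reason. We have $\ell(t)\ge-C/(1+|t|)$, and $|t_i|$ grows like a power as $u\to0$ and as $|u|\to\infty$. Thus the negative part of the integrand in Eq.~(\ref{neg}) has integral $O(1+|\ln\zeta|)$, which is $\nu$-integrable.

The measure (\ref{nu}) is chosen so that
\be\label{W}
W(t):=\ell(t)+Y(t)=\begin{cases}0,&t\le0,\\ \ell_{2\pi\gamma}(t^{2/\alpha}),&t>0.\end{cases}
\ee
To verify this, abbreviate $s_1=\sinh\pi b\xi$, $s_2=\sinh(\pi\alpha\xi/2)$ and $s_0=\xi\sinh(\pi\xi)/2\pi$. By Eq.~(\ref{mellin}), $\ell(t)$ has the Mellin transform $s_1s_2/s_0$. The function $\ell(-t)=\ell_{\pi-2\pi b}(t)-\ell_\pi(t)$ has the transform $-s_1^2/s_0$. Hence $W(-t)$ has the transform $-s_1^2/s_0+(s_1/s_2)\,s_1s_2/s_0=0$. The transform of $W(t)$ is
\[
\frac{s_1(s_2^2-s_1^2)}{s_0s_2}=\frac{2\pi\sinh(\pi b\xi)\sinh[\pi(\alpha-1)\xi]}{\xi\sinh(\pi\alpha\xi/2)} .
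\]
By Eq.~(\ref{mellin}), this is the transform of $\ell_{2\pi\gamma}(t^{2/\alpha})$, which proves Eq.~(\ref{W}).

Since $0<\gamma<1$, it follows that
\be\label{Wlow}
W(t)\ge\ln^+\frac{c}{|t-1|}\ge0\qquad\text{for all real }t,
\ee
where $\ln^+=\max(\ln,0)$. The same bound holds for $\ell(t)$ when $t>0$. We also note that $Y$ is Lipschitz in $\ln|t|$ on each half line. Indeed, in that variable it is the convolution of an integrable function with a density of bounded derivative.

\emph{Step 3: reduction to a power law.}
Suppose $\|\lambda_j-f\|\le\eps$ with $0<\eps\le1$. Adding decoupled orbitals at high energy leaves $\lambda_j$ unchanged, so it suffices to treat $M$ larger than a constant depending on $\alpha$. With $u=\tan(k/2)$ and $\kappa=2^\alpha\cos\pi b$, define
\be\label{Q}
Q(u)=\kappa^{-1}\big\{(1+u^2)^R\,[H(k)+\eps']-E_*u^{2R}\big\}.
\ee
Because $(1+u^2)^Re^{ikn}=(1+iu)^{R+n}(1-iu)^{R-n}$, this is a Hermitian matrix polynomial with
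\[
\kappa Q_0=H(0)+\eps',\qquad \kappa Q_{2R}=H(\pi)+\eps'-E_* .
\]
Choose $\eps'\in(\eps,2\eps)$ and $E_*\in(8,9)$ so that both matrices are invertible. The $j$th eigenvalue of $Q_0$ is positive, while that of $Q_{2R}$ is negative since $f(\pi)<4$. Hence $d>0$.

For $0<|u|\le1/(2R)$, Eqs.~(\ref{f}) and (\ref{Q}) give
\be\label{tj}
t_j(u)=h(|u|)-\frac{E_*}\kappa|u|^{2R-\alpha}+O(\eps|u|^{-\alpha}),
\ee
where
\[
h(u)=(1+u^2)^{R-\alpha/2}\,\frac{\cos(\pi b-2b\arctan u)}{\cos\pi b}.
\]
The function $h$ is analytic in the complex disk $|u|\le1/(2R)$, with $h(0)=1$ and $|h'|\le C$ there.

To use Step 1 we need a function on the whole slit plane that follows Eq.~(\ref{tj}) for small positive $u$. Put
\[
r=M^{-1/(2-\alpha)},\qquad u_1=\frac r{M^2},\qquad
\omega=\frac{\sqrt u}{\sqrt u+\sqrt{u_1}},\qquad \chi=(1-\omega^M)^2 .
\]
For large $M$ we have $r\le1/(2R)$. Since $\RE\sqrt u\ge0$, we have $|\omega|\le1$ and $|1-\omega|^2\le u_1/|u|$. Thus $|\chi|\le\min(4,r/|u|)$, and in particular $|u\chi|\le r$. The function
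\be
\eta(u)=\chi\Big[h(u\chi)-1-\frac{E_*}\kappa\,u^{2-\alpha}(u\chi)^{2R-2}\Big]
\ee
is therefore analytic on the slit plane and real on $(0,\infty)$. Treating $|u|\le r$ and $|u|\ge r$ separately, and using $r^{2-\alpha}=1/M$, we find
\be\label{eta}
|\eta(u)|\le\frac CM\min\big\{(|u|/r)^{2-\alpha},\,(r/|u|)^{\alpha-1}\big\}.
\ee
On $(0,u_1]$ we have $0<\omega\le\frac12$ and so $0\le1-\chi\le2^{1-M}$. With $\eta_\pm=\eta(\pm|u|)$, $\theta_i=t_i/(1+\eta_+)$ and $\tilde\eps=\eps+2^{-M}$, Eq.~(\ref{tj}) becomes
\be\label{close}
|\theta_j(u)-1|\le C\,\tilde\eps\,|u|^{-\alpha}\qquad(0<|u|\le u_1).
\ee

For large $M$, Eq.~(\ref{eta}) shows that $g=u^\alpha(1+\eta)$ satisfies the hypotheses of Step 1. Because $e^{i\pi\alpha}$ is not real, the contribution of the $i$th eigenvalue to the integrand of Eq.~(\ref{jensen}) is
\[
\ln\left|\frac{t_i-e^{i\pi\alpha}(1+\eta_-)}{t_i-1-\eta_+}\right|=\ell(\theta_i)+O(|\eta_+|+|\eta_-|),
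\]
uniformly in $t_i$. Likewise $Y(t_i)=Y(\theta_i)+O(|\eta_+|)$. By Eq.~(\ref{eta}), these errors, summed over $i$ and integrated, amount to at most $Cm/M\le C$. Adding Eqs.~(\ref{jensen}) and (\ref{Y}), and using $d>0$ and $\gamma<1$, we arrive at
\be\label{sum}
\int_{\mathbb R}\sum_iW(\theta_i)\,\frac{du}{|u|}\le2\pi^2\big[(1+\gamma)M-(1-\gamma)d\big]+C\le\frac{4\pi^2M}\alpha+C .
\ee

Every term on the left is nonnegative, so we may keep only $i=j$ and $|u|\le u_1$. By Eqs.~(\ref{Wlow}) and (\ref{close}), this part is at least
\be\label{last}
2\int_0^{u_1}\ln^+\frac{c\,u^\alpha}{\tilde\eps}\,\frac{du}u=\frac1\alpha\Big(\ln^+\frac{c\,u_1^\alpha}{\tilde\eps}\Big)^2 .
\ee
As $u_1^\alpha=M^{-p}$, we conclude that $\eps+2^{-M}\ge cM^{-p}e^{-2\pi\sqrt M}$. The term $2^{-M}$ is negligible for large $M$, and (B) follows.

For $j=1$ we choose $E_*=0$ instead. Then $H(k)+\eps'$ is positive definite for all $k$, so $d=0$ and all $\theta_i$ are positive. Step 2 is not needed, and Eq.~(\ref{jensen}) alone gives $\int\sum_i\ell(\theta_i)\,du/|u|\le2\pi^2M+C$. Comparison with Eq.~(\ref{last}) yields the lower bound in Eq.~(\ref{C}).

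\section{Conclusion}\label{sec:conc}

The L\'evy crystal of Ref.~\cite{stickler} has the same dispersion as a nearest-neighbor chain whose hopping is a Stieltjes function of the energy. Discretizing this function gives a sawtooth lattice with an isolated band that approximates the L\'evy band over the whole Brillouin zone. By (A) and (B), the least number of orbitals with which a chain of range one reaches the accuracy $\eps$ is
\[
m=[1+o(1)]\,\frac{\ln^2(1/\eps)}{4\pi^2}\qquad(\eps\to0).
\]
The leading term does not depend on $\alpha$, and couplings polynomial in $m$ suffice. Rational approximation of the dispersion needs $2/\alpha$ times as many orbitals. By (C), the same is true of any realization by a lowest band, which in addition needs couplings of order at least $\eps^{-\gamma}$.

Two questions remain open. For $R>1$ and $m\ge2$ our bounds place the best value of $\ln(1/\eps)$ between $\pi\sqrt{2\alpha(m-1)R}-C$ and $2\pi\sqrt{mR}+O(\ln M)$. This fixes the order $\sqrt{mR}$, but not the constant. Also, our results concern the ideal crystal. An external potential acts on the band through the overlaps of its Bloch vectors, and we have not studied this effect.

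\end{document}
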